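\documentclass[letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\title{A direct proof of the drift approximation for parabolic PDEs with oblique boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alexander and Kim showed that an oblique boundary condition for a quasi-linear parabolic PDE can be replaced by a confining drift of strength $N$, with a uniform error of order $N^{-1/3}$. We give a short proof, based on one explicit barrier and the maximum principle. Convergence holds for all continuous initial data. The rate holds for Lipschitz data, and an example shows that it fails in every weaker H\"older class.
\end{abstract}

\section{Introduction}

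This paper concerns the oblique derivative problem
$$
\left\{\begin{array}{lll}
u_t-F(D^2u,Du,u,x,t)=0&\hbox{ in }&\Omega\times(0,\infty);\\[2pt]
Du\cdot\vec v(x,t)=0&\hbox{ on }&\partial\Omega\times(0,\infty);\\[2pt]
u(x,0)=u_0(x)&\hbox{ in }&\Omega.
\end{array}\right.\leqno(P)
$$
The domain $\Omega\subset\R^n$ is bounded and $C^2$, with outer normal $\nu$, and $u_0\in C(\bar\Omega)$. The field $\vec v$ is smooth, with $\vec v\cdot\nu\ge c_0>0$. Summing over repeated indices, we take
$$
F(D^2u,Du,u,x,t)=q^{ij}(u,x,t)u_{x_ix_j}+b(Du,u,x,t),
$$
where $q(z,x,t)$ and $b(p,z,x,t)$ are smooth and uniformly Lipschitz in $(p,z)$, and $q$ is symmetric with
\begin{equation}\label{elliptic}
\lambda I\le q\le\Lambda I,\qquad \lambda>0.
\end{equation}

Let $A(x,t)$ be a symmetric $C^1$ matrix field on $\R^n\times[0,\infty)$ which obeys the bounds \eqref{elliptic} and has $A\nu=\vec v$ on $\partial\Omega$. For $x\notin\Omega$ we define $F$ to be $\nabla\cdot(A\nabla v)$. Let $d$ agree with $\operatorname{dist}(\cdot,\Omega)$ in a neighborhood of $\bar\Omega$, be $C^2$ outside $\bar\Omega$, and tend to infinity with $|x|$. With the potential $\Phi:=d^3$, the penalized problem of Alexander and Kim \cite{AK} is
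$$
\left\{\begin{array}{ll}
v_t-F(D^2v,Dv,v,x,t)-N\nabla\cdot[vA\nabla\Phi]=0&\hbox{ in }\R^n\times(0,\infty);\\[2pt]
v(x,0)=v_0(x)&\hbox{ in }\R^n.
\end{array}\right.\leqno(P_N)
$$
Its initial data are
\begin{equation}\label{v0}
v_0=u_0\ \hbox{ in }\bar\Omega,\qquad v_0(x)=e^{-N\Phi(x)}\mu(x)u_0(S(x))\ \hbox{ outside }\bar\Omega.
\end{equation}
Here $S(x)$ is the first point of $\partial\Omega$ on the ray from $x$ in the direction $-A(x,0)Dd(x)$. The fixed cutoff $0\le\mu\le1$ equals one near $\bar\Omega$ and vanishes where $S$ is not defined.

By a solution of $(P)$ we mean a function that is continuous for $t\ge0$ and $C^{2,1}$ in $\bar\Omega\times(0,\infty)$. Since $F$ jumps across $\partial\Omega$, solutions of $(P_N)$ are strong solutions, as in \cite{AK,KK}: they are continuous for $t\ge0$, are locally $W^{2,1}_{n+1}$ for $t>0$, and satisfy the equation a.e. The condition at infinity is that $e^{N\Phi}v$ be bounded on each strip $\R^n\times[0,T]$, with no uniformity in $N$ assumed. This condition is implicit in \cite{AK}, where $v$ is compared with multiples of $e^{-N\Phi}$.

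\medskip

Replacing reflection by a restoring drift is a classical device for diffusion processes; see Lions and Sznitman \cite{LS}, and \cite{BGJ} for its use with viscosity solutions of elliptic equations. For Fokker--Planck equations in divergence form, energy methods give convergence \cite{ABC} and, with a quadratic potential on a convex domain, $L^2$ rates \cite{SKC}. For the uniform estimate in the setting of $(P)$, the only earlier proof we know is that of \cite{AK}. We give a direct proof of their theorem in the following form.

\begin{theorem}\label{main}
Let $u_0\in C(\bar\Omega)$ and $T>0$. Suppose that $u$ solves $(P)$ and that $v$ solves $(P_N)$ with the data \eqref{v0}. Then $v\to u$ uniformly in $\bar\Omega\times[0,T]$ as $N\to\infty$. If $u_0$ is Lipschitz, then
\begin{equation}\label{rate}
|v-u|\le CN^{-1/3}\quad\hbox{ in }\bar\Omega\times[0,T],
\end{equation}
with $C$ determined by $n,\lambda,\Lambda,T$, the domain, the coefficients and $\|u_0\|_{C^{0,1}}$.
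\end{theorem}

{\bf Remarks}

1. Theorem 1.1 of \cite{AK} states \eqref{rate} for all continuous $u_0$ and does not list $u_0$ among the quantities on which $C$ depends. That statement needs a correction. For each $\alpha<1$, Theorem~\ref{example} below gives $C^{0,\alpha}$ data for which \eqref{rate} is false, even for the heat equation. By linearity of that equation, $C$ must also grow with $u_0$. The proof in \cite{AK} uses bounds on $u_t$ and $D^2u$ down to $t=0$, and such bounds imply that $u_0$ is Lipschitz.

\medskip

2. If $u_t$ and $D^2u$ are bounded down to $t=0$, then Section~\ref{sec:proof} is the entire proof. The appendix, which concerns $(P)$ alone, is there to reach rougher data. No compatibility condition is imposed on $u_0$.

\bigskip

$\circ$ {\it Heuristics and difficulties}

\medskip

The barriers in \cite{AK} are built from the boundary values of $u$, carried outward by an oblique projection, and they require $F=\nabla\cdot(A\nabla\,\cdot)$ on both sides of $\partial\Omega$. A general $F$ is therefore modified there in an inner strip. This leads to two auxiliary problems, regularity estimates uniform in the width of the strip (based on \cite{KK}), and two further limit arguments.

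All of this can be avoided by starting from an \emph{arbitrary} $C^{2,1}$ extension $U$ of $u$. Put $\e=N^{-1/3}$ and $s=d/\e$, and suppose for the moment that $u$ is smooth. The boundary condition gives $ADd\cdot DU=O(d)$. Hence $U$ satisfies the equation of $e^{N\Phi}v$ exactly in $\Omega$, and up to an error $O(1+s^3)$ outside. The jump of $F$ contributes only to the bounded part of this error. A multiple of $\e^2\Psi(s)$ absorbs the error if
$$
-\Psi''+3s^2\Psi'\ge1+s^3 .
$$
This corrector has slope $O(\e)$ at $\partial\Omega$, so continuing it into $\Omega$ costs $O(\e)$, which is the rate. For Lipschitz data the slope is $O(\e/\sqrt t)$, and the continuation is a Gaussian error function, still of height $O(\e)$.

We take two ideas from \cite{AK}: the substitution $v=e^{-N\Phi}f$, and a profile that relies on concavity for small $s$ and on the drift for large $s$. Adding a corrector to the limit solution and applying the maximum principle is a standard method in singular perturbations; compare \cite{Evans}.

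\bigskip

$\circ$ {\it Outline of the paper}

\medskip

Section~\ref{sec:proof} constructs the barrier and proves Theorem~\ref{main}. Section~\ref{sec:remarks} contains the example. The facts we need about $(P)$ with rough data are derived in Appendix~\ref{app}.

\section{PDEs of non-divergence form}\label{sec:proof}

Fix a small $d_1>0$ and let $\Omega':=\{\operatorname{dist}(\cdot,\Omega)<d_1\}$, so that $\mu=1$ and $d=\operatorname{dist}(\cdot,\Omega)$ in $\Omega'$. By truncating the signed distance to $\partial\Omega$ we obtain $\rho\in C^2(\R^n)$ with
$$
|D\rho|\le1,\qquad \rho<0\ \hbox{ in }\Omega,\qquad \rho=d\ \hbox{ in }\Omega'\setminus\Omega,\qquad \rho>0\ \hbox{ outside }\bar\Omega .
$$
For $x\in\Omega'\setminus\bar\Omega$, Taylor's formula gives $\rho(x-\tau A(x,0)Dd(x))\le\rho(x)-\lambda\tau+C\tau^2$. The right side is negative at $\tau=2\rho(x)/\lambda$ if $d_1$ is small. Thus
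\begin{equation}\label{S}
|S(x)-x|\le C\rho(x)\quad\hbox{ in }\Omega'\setminus\bar\Omega ,
\end{equation}
and we need nothing else about $S$.

The following properties of $(P)$ are proved in Appendix~\ref{app}.

\begin{lemma}\label{limit}
Let $T>0$.
\begin{itemize}
\item[(a)] A solution $w$ of $(P)$ with Lipschitz initial data $w_0$ satisfies
$$
|w|+|Dw|+\sqrt t\,\big(|D^2w|+|w_t|\big)\le C\quad\hbox{ in }\bar\Omega\times(0,T],
$$
where $C$ depends on $w_0$ only through $\|w_0\|_{C^{0,1}}$.
\item[(b)] Let $u$ solve $(P)$ with $u_0\in C(\bar\Omega)$, and let $\delta>0$. There are solutions $w^\pm$ of $(P)$, with Lipschitz data $w_0^-\le u_0\le w_0^+$, such that $|w^\pm-u|\le\delta$ in $\bar\Omega\times[0,T]$.
\end{itemize}
\end{lemma}

Both assertions of Theorem~\ref{main} will follow from a one-sided estimate.

\begin{theorem}\label{onesided}
Let $v$ be as in Theorem~\ref{main}, and let $w$ solve $(P)$ with Lipschitz data $w_0$. Then in $\bar\Omega\times[0,T]$,
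$$
v\le w+CN^{-1/3}\ \hbox{ if }u_0\le w_0,\qquad v\ge w-CN^{-1/3}\ \hbox{ if }u_0\ge w_0 .
$$
The constant depends on the initial data only through $\|u_0\|_\infty$ and $\|w_0\|_{C^{0,1}}$.
\end{theorem}

\subsection{The transformed equation}

Let $f:=e^{N\Phi}v$. Then $f=v$ in $\bar\Omega$. Since $\nabla v+Nv\nabla\Phi=e^{-N\Phi}\nabla f$, we have
\begin{equation}\label{outside}
f_t=e^{N\Phi}\nabla\cdot(e^{-N\Phi}A\nabla f)\quad\hbox{ outside }\bar\Omega .
\end{equation}
Set $a:=q(f,x,t)$ in $\Omega$ and $a:=A$ elsewhere, and define the linear operator
$$
\cL\varphi:=\varphi_t-a^{ij}\varphi_{x_ix_j}+NAD\Phi\cdot D\varphi .
$$
Let $L\ge1$ bound the Lipschitz constant of $b$ in $(p,z)$, as well as $|b(0,0,x,t)|$ in $\Omega\times[0,T]$ and $|\nabla\cdot A|$ in $\Omega'\times[0,T]$. Then
\begin{equation}\label{Lf}
|\cL f|\le L(1+|f|+|Df|)\quad\hbox{ a.e. in }\Omega'\times(0,T].
\end{equation}

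We use the maximum principle for strong solutions (\cite{Tso}, \cite[Chapter VII]{Lieberman}). It says that a continuous $W^{2,1}_{n+1}$ function with $Z_t-a^{ij}Z_{x_ix_j}\le C|DZ|$ a.e.\ in a bounded cylinder attains its maximum on the parabolic boundary, for any measurable $a$ obeying \eqref{elliptic}. Applied to $Z-\delta(|x-x_0|^2+t_0-t)$ with $\delta$ small, it yields the following local form.

\begin{itemize}
\item[(MP)] If $\cL Z\le L|DZ|-c$ a.e.\ in $B_R(x_0)\times(t_0-R^2,t_0]$ for some $c,R>0$, then $Z(x_0,t_0)$ is not the maximum of $Z$ in this cylinder.
\end{itemize}

\begin{lemma}\label{bound}
We have $|f|\le(1+\|u_0\|_\infty)e^{3Lt}$ in $\R^n\times[0,T]$.
\end{lemma}

\begin{proof}
Let $Z:=\pm e^{-3Lt}f-1-\|u_0\|_\infty$ and $k:=\max_{\bar\Omega\times[0,T]}Z_+$. The function $Y:=(Z-k)_+$ is bounded, and it vanishes on $\bar\Omega$ and at $t=0$. Where $Y>0$, $Z$ is a subsolution of \eqref{outside}. Testing with $Y\zeta^2e^{-N\Phi}$ for a cutoff $\zeta(x)$, much as in \cite[Section 3.1]{ABC}, we get
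$$
\int Y(\cdot,t)^2\zeta^2e^{-N\Phi}\le2\Lambda\int_0^t\!\!\int Y^2|D\zeta|^2e^{-N\Phi}.
$$
Take $\zeta=(e^{-|x|}-\delta)_+$ and let $\delta\to0$. Gronwall's inequality gives $Y=0$, that is, $Z\le k$ everywhere.

If $k>0$, then $Z$ has a positive maximum at a point of $\bar\Omega\times(0,T]$. Near that point $\pm e^{-3Lt}f>1$, so \eqref{Lf} gives $\cL Z\le L|DZ|-L$. This contradicts (MP), so $k=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{onesided}}

We write
$$
\e:=N^{-1/3},\qquad\sigma:=4\e^2/\lambda,\qquad r:=\sqrt{t+\sigma},\qquad s:=\rho/\e,
$$
and we let $h:=0$ in $\Omega$ and $h:=1+s^3$ outside. By Lemma~\ref{bound} we may assume that $\e$ is small. In particular $\sigma\le\e\le1$ and $r\le\sqrt{T+1}$. All constants below are independent of $N$.

\subsubsection*{Extending the solution}

Since $\partial\Omega$ is $C^2$, higher order reflection gives a linear extension operator from $\bar\Omega$ to $\R^n$ that is bounded in each of the norms $C^0$, $C^1$ and $C^2$ (see the proof of \cite[Lemma 6.37]{GT}). Let $U(\cdot,t)$ be the extension of $w(\cdot,t+\sigma)$. Lemma~\ref{limit}(a), used on $[0,T+1]$, gives
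\begin{equation}\label{U}
|U|+|DU|\le C,\qquad|D^2U|+|U_t|\le C/r,\qquad\sup_{\bar\Omega\times[0,T]}|U-w|\le C\e .
\end{equation}
We claim that $W:=f-U$ satisfies
\begin{equation}\label{residual}
r\big(|\cL W|-L|DW|\big)\le C_1\big(|W|+\e+h\big)\quad\hbox{ a.e. in }\Omega'\times(0,T].
\end{equation}

In $\Omega$, subtracting the two equations gives
$$
\cL W=[q^{ij}(f,x,t)-q^{ij}(U,x,t+\sigma)]U_{x_ix_j}+b(Df,f,x,t)-b(DU,U,x,t+\sigma).
$$
By \eqref{U}, the right side is at most $L|DW|+C(|W|+\sigma)/r$ in absolute value.

For $x\in\Omega'\setminus\bar\Omega$, let $y\in\partial\Omega$ be the nearest point. Then $D\rho(x)=\nu(y)$, and the boundary condition reads $A(y,t+\sigma)\nu(y)\cdot DU(y,t)=0$. Therefore $|AD\rho\cdot DU|\le C(\rho+\sigma)/r$ at $(x,t)$, and
$$
|NAD\Phi\cdot DU|\le CN\rho^2(\rho+\e)/r\le Ch/r .
$$
The other terms of $\cL U$ are $O(1/r)$, while $|\cL f|\le L|Df|\le L|DW|+C$. This proves \eqref{residual}.

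\subsubsection*{Building a supersolution}

Define $\Psi$ on $[0,\infty)$ by $\Psi(0)=0$ and $\Psi'(s)=1+|s-1|$. The expression $-\Psi''+3s^2\Psi'$ equals $1+3s^2(2-s)$ for $s<1$ and $3s^3-1$ for $s>1$. Thus
\begin{equation}\label{Psi}
-\Psi''+3s^2\Psi'\ge1+s^3,\qquad\Psi\ge\max(s,s^2/2),\qquad\Psi,\Psi'\le2(1+s^3).
\end{equation}
Our barrier is
$$
\psi:=\e+2\e\int_{-\infty}^{\min(\rho,0)/r}e^{-y^2/4\Lambda}\,dy+\frac{\e^2}{r}\Psi(s_+).
$$
As a function of $(\rho,t)$ it is increasing in $\rho$, and $\psi_\rho=2\e/r$ on both sides of $\rho=0$. Hence $\psi\in W^{2,1}_\infty(\Omega'\times(0,T))$. Also $\psi\ge\e$ everywhere, and $\psi\le C\e$ in $\bar\Omega$. We claim that
\begin{equation}\label{barrier}
r\big(\cL\psi-L|D\psi|\big)\ge\tfrac\lambda2h-C_2\e\quad\hbox{ a.e. in }\Omega'\times(0,T].
\end{equation}
With $\kappa:=aD\rho\cdot D\rho$, the chain rule gives
$$
\cL\psi-L|D\psi|\ge\psi_t+\kappa\big(3N\rho_+^2\psi_\rho-\psi_{\rho\rho}\big)-C\psi_\rho .
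$$
In $\Omega$ we have $\psi_t=\Lambda\psi_{\rho\rho}\ge0$, $\kappa\le\Lambda$ and $\psi_\rho\le2\e/r$, so \eqref{barrier} holds there. Outside $\Omega$ we have $\kappa\ge\lambda$ and $\e^2/r^2\le\lambda/4$. By \eqref{Psi}, for small $\e$,
$$
r\big(\cL\psi-L|D\psi|\big)\ge-\frac{\e^2}{2r^2}\Psi+\lambda h-C\e\Psi'\ge\Big(\lambda-\frac\lambda4-2C\e\Big)h\ge\frac\lambda2h .
$$

\subsubsection*{The comparison}

Suppose that $u_0\le w_0$. At $t=0$, \eqref{v0}, \eqref{S} and \eqref{U} give $W\le C(\e+\rho_+)$, while $\psi\ge\e+\frac12\sqrt\lambda\,\rho_+$. On $\partial\Omega'\times[0,T]$, Lemma~\ref{bound} gives $W\le C$, while $\psi\ge d_1^2/(2\sqrt{T+1})$. So there is a constant $M\ge\max(1,2C_1/\lambda)$ such that $W\le M\psi$ on the parabolic boundary of $\Omega'\times(0,T]$. Put
$$
Z:=e^{-2Kr}W-M\psi,\qquad K:=2C_1+C_2+1 .
$$
Then $Z\le0$ on that boundary. Where $Z>0$ we have $e^{-2Kr}W>M\e$, and \eqref{residual} and \eqref{barrier} yield
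$$
r\big(\cL Z-L|DZ|\big)\le(C_1-K)e^{-2Kr}W+C_1(\e+h)-M\big(\tfrac\lambda2h-C_2\e\big)\le-\e .
$$
By (MP), $Z$ has no positive maximum, so $Z\le0$. In $\bar\Omega\times[0,T]$ this gives $v-U\le C\e$, and then $v-w\le C\e$ by \eqref{U}. If $u_0\ge w_0$, the same argument applies to $-W$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{main}}

If $u_0$ is Lipschitz, take $w=u$ in Theorem~\ref{onesided} to obtain \eqref{rate}. If $u_0$ is only continuous, take for $w$ the solutions $w^\pm$ of Lemma~\ref{limit}(b). Then $|v-u|\le\delta+C_\delta N^{-1/3}$ in $\bar\Omega\times[0,T]$. Let $N\to\infty$ and then $\delta\to0$. \hfill$\Box$

\section{Additional Remarks}\label{sec:remarks}

\subsection*{An example in one dimension}

Take $\Omega=(0,1)$, $F=u_{xx}$, $A=1$ and $d=\operatorname{dist}(\cdot,\Omega)$. For $\alpha<1$ the next result justifies Remark 1. For $\alpha=1$ it shows that the exponent in \eqref{rate} is optimal, which was proved with a different example in \cite[Section 5.1]{AK}.

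\begin{theorem}\label{example}
Let $0<\alpha\le1$ and $u_0(x)=\min(x,1-x)^\alpha$. There is $c>0$ such that, whenever $\e=N^{-1/3}\le1/2$,
$$
E:=\sup_{[0,1]\times[0,\e^2]}|u-v|\ge cN^{-\alpha/3}.
$$
\end{theorem}

\begin{proof}
Here $v_0=0$ outside $\Omega$. The proof of Lemma~\ref{bound}, applied to $Z=-f-\delta(1+t)$ for any $\delta>0$, shows that $f\ge0$. For $|y|<1$, the function $g(y,\tau):=\e^{-\alpha}f(\e y,\e^2\tau)$ solves
$$
g_\tau=g_{yy}+3\min(y,0)^2g_y,\qquad g(y,0)=y_+^\alpha .
$$
It lies above the solution with initial values $y_+(1-y)$ and zero lateral values. That solution is independent of $N$, and it is positive for $|y|<1$ at $\tau=1$. Since both $u$ and $v$ conserve mass,
$$
\int_0^1(u-v)(x,\e^2)\,dx=\int_{\R\setminus\Omega}v(x,\e^2)\,dx\ge c\,\e^{1+\alpha}.
$$
On the other hand, $u-v$ solves the heat equation in $\Omega$ and vanishes at $t=0$. The maximum principle gives
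$$
|u-v|\le Ee^{t/\e^2}\big(e^{-x/\e}+e^{-(1-x)/\e}\big)\quad\hbox{ in }[0,1]\times[0,\e^2].
$$
So the integral above is at most $2eE\e$, and the result follows.
\end{proof}

\appendix
\section{Appendix: The oblique problem with rough data}\label{app}

We deduce Lemma~\ref{limit} from the following classical facts about $(P)$. For $x_0\in\bar\Omega$, write $Q_R:=(\bar\Omega\cap B_R(x_0))\times(t_0-R^2,t_0]$.

\begin{theorem}\label{classical}
Let $\Omega$, $F$ and $\vec v$ be as in the introduction.
\begin{itemize}
\item[(a)] If $u_0$ is smooth and $Du_0\cdot\vec v(\cdot,0)=0$ on $\partial\Omega$, then $(P)$ has a solution.
\item[(b)] Let $w\in C^{2,1}(Q_1)$ satisfy the equation and the boundary condition of $(P)$ in $Q_1$, with $|w|\le m$. Then $\|w\|_{C^{2+\theta,1+\theta/2}(Q_{1/2})}\le C$. The constants $\theta\in(0,1)$ and $C$ depend only on $n,\lambda,\Lambda,c_0,m$, on local $C^2$ bounds for $\partial\Omega$ and $\vec v$, on the constant in $|b|\le L(1+|z|+|p|)$, and on $C^1$ bounds for $q$ and $b$ on bounded sets.
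\end{itemize}
\end{theorem}

Part (b) is the usual chain of three linear estimates. The H\"older estimate for oblique problems \cite{Nazarov} makes $q(w,x,t)$ H\"older continuous. The $W^{2,1}_p$ estimate \cite[Chapter VII]{Lieberman} then does the same for $Dw$ and $b(Dw,w,x,t)$. Finally one applies Schauder theory \cite[Chapter IV]{LSU}, which for a smooth oblique field needs only a $C^{1,\theta}$ boundary \cite{Baderko}. For the solvability in (a) see \cite{NU}; the same chain makes the solution classical for $t>0$.

\begin{proof}[Proof of Lemma~\ref{limit}]
1. {\it Behavior at $t=0$.} Let $w$ solve $(P)$ with continuous data $w_0$. The maximum principle gives $|w|\le(1+\|w_0\|_\infty)e^{3Lt}$. We claim that for any $g$ on $\R^n$ with Lipschitz constant $\ell$,
\begin{equation}\label{initial}
|w(x,t)-g(x)|\le\|w_0-g\|_{L^\infty(\Omega)}+C\sqrt t\quad\hbox{ in }\bar\Omega\times[0,T],
\end{equation}
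where $C$ depends on $g$ and $w_0$ only through $\ell$ and $\|w_0\|_\infty$. For $0<\delta\le\sqrt T$, let $g_\delta$ be the mollification of $g$ at scale $\delta$, and set
$$
\varphi:=g_\delta+\|w_0-g\|_{L^\infty(\Omega)}+\ell\delta+K_1\delta e^{\rho/\delta}+K_2t/\delta .
$$
Choose $K_1$ so that $D\varphi\cdot\vec v>0$ on $\partial\Omega$. In $\bar\Omega$ we have $|D\varphi|\le C$ and $|D^2\varphi|\le C/\delta$, so we can choose $K_2$ with $\varphi_t>F(D^2\varphi,D\varphi,w,x,t)$ in $\Omega$. Both choices are independent of $\delta$. Then $w-\varphi$ attains its maximum at $t=0$, and so $w\le\varphi$. Taking $\delta=\sqrt t$ gives one half of \eqref{initial}, and the other half is symmetric.

\medskip

2. {\it Proof of (a).} Fix $(x_0,t_0)\in\bar\Omega\times(0,T]$ and let $R:=\sqrt{t_0}$. By \eqref{initial}, with $g$ a Lipschitz extension of $w_0$, the function
$$
\tilde w(y,\tau):=R^{-1}\big[w(x_0+Ry,R^2\tau)-w_0(x_0)\big]
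$$
is bounded for $|y|\le1$ and $0\le\tau\le1$, uniformly in $(x_0,t_0)$. It solves a problem of the form $(P)$ whose coefficients are $q$ and $Rb$, evaluated at the rescaled arguments. Since $R\le\sqrt T$, Theorem~\ref{classical}(b) applies with uniform constants. It bounds $D\tilde w$, $D^2\tilde w$ and $\tilde w_\tau$ at $(0,1)$, which is (a).

\medskip

3. {\it Uniqueness for continuous data.} The difficulty is that $q$ depends on $u$, while $\|D^2u(\cdot,t)\|_\infty$ need not be integrable in time. We use a weighted energy, a familiar device for equations with quadratic growth in the gradient (compare \cite[Chapter V]{LSU}).

Extend $\nu$ and $\gamma:=\vec v/(\vec v\cdot\nu)$ to $C^1$ fields on $\bar\Omega$, and put
$$
\xi:=(q\nu\cdot\nu)\gamma-q\nu,\qquad\tilde q:=q+\nu\xi^T-\xi\nu^T .
$$
The symmetric part of $\tilde q$ is $q$, and $\nu\cdot\tilde qp=(q\nu\cdot\nu)\,\gamma\cdot p$ on $\partial\Omega$. Hence $(P)$ can be written as $u_t=\nabla\cdot J+B$ with $J\cdot\nu=0$ on $\partial\Omega$, where
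$$
J:=\tilde q(u,x,t)Du,\qquad B:=b-\tilde q^{ij}_zu_{x_i}u_{x_j}-\tilde q^{ij}_{x_i}u_{x_j}.
$$

Suppose that two solutions $u_1,u_2$ agree at a time $t_0\ge0$. It suffices to show that they agree slightly longer. Given $\eta\in(0,1)$, choose a smooth $g(x)$ such that $y_i:=u_i-g$ satisfies $|y_i|\le\eta$ for $i=1,2$ on some interval $[t_0,t_1]$. Set
$$
y:=u_1-u_2,\qquad H:=1+(y_1^2+y_2^2)/\eta,\qquad G:=1+|Dg|+|Du_1|+|Du_2| .
$$
Then $1\le H\le3$ and $|DH|\le4G$. With constants independent of $\eta$ and $g$, we have $J_i=O(G)$, $B_i=O(G^2)$ and
$$
J_1-J_2=\tilde q(u_1,x,t)Dy+O(G|y|),\qquad B_1-B_2=O(G|Dy|+G^2|y|).
$$
For $t_0<t<t_1$, integration by parts therefore gives
\begin{align*}
\frac12\frac d{dt}\int_\Omega Hy^2&=\int_\Omega Hy\,y_t+\frac1\eta\sum_i\int_\Omega y^2y_i\,\partial_tu_i\\
&\le\int_\Omega\Big(-\lambda|Dy|^2+CG|y||Dy|+CG^2y^2-\frac{y^2}\eta\sum_iDy_i\cdot J_i\Big).
\end{align*}
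By ellipticity, $\sum_iDy_i\cdot J_i\ge cG^2-C(1+|Dg|^2)$. So if $\eta$ is small, Young's inequality bounds the right side by $C(g,\eta)\int_\Omega y^2$. Gronwall's inequality gives $y=0$ on $[t_0,t_1]$.

\medskip

4. {\it Proof of (b).} The data allowed in Theorem~\ref{classical}(a) form an algebra containing the constants. This algebra contains bump functions of arbitrarily small support around each point of $\bar\Omega$. Indeed, at a boundary point choose coordinates $(x',x_n)$ in which $\vec v(\cdot,0)=\partial_{x_n}$, so that $\partial\Omega$ is locally a graph over $x'$. Then take a product of cutoffs $\chi_1(x')\chi_2(x_n)$, with $\chi_2=1$ near the part of the graph above the support of $\chi_1$. By the Stone--Weierstrass theorem, the algebra contains functions $g_k$ with $\|g_k-u_0\|_\infty\le1/k$.

Let $w_k^\pm$ solve $(P)$ with data $g_k\pm1/k$. These solutions are uniformly bounded on bounded time intervals. They are locally precompact in $C^{2,1}(\bar\Omega\times(0,\infty))$ by Theorem~\ref{classical}(b), rescaled as in Step 2. They are equicontinuous at $t=0$ by \eqref{initial}, applied with a fixed $g$ close to $u_0$. So every subsequence has a further subsequence that converges, uniformly on bounded time intervals, to a solution with data $u_0$. By Step 3 that solution is $u$. We may therefore take $w^\pm=w_k^\pm$ with $k$ large.
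\end{proof}

\end{document}
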